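# Generic coincidence of attractors under an arbitrary Lipschitz bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Foryś-Krawiec, Hantáková, Kowalewski and Oprocha proved that the Milnor, statistical and physical attractors of a generic continuous interval map equal its non-wandering set. We prove this for generic $L$-Lipschitz maps, for every $L>1$, on every compact connected Riemannian manifold and for every reference measure of full support. For finite $L$ the common attractor is a null set of full Hausdorff dimension $d$, and the topological entropy is $d\log L$. The main tool is a method of closing pseudo-orbits of non-invertible maps with arbitrarily small loss in the Lipschitz constant.

## 1. Introduction

Let $M$ be a compact connected smooth Riemannian manifold of dimension $d\ge1$, possibly with boundary. Let $m$ be a Borel probability measure on $M$. A continuous map $f:M\to M$ has three classical attractors with respect to $m$.

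- The *Milnor attractor* $\Lambda(f)$ is the smallest closed set containing $\omega(x)$ for $m$-a.e. $x$.
- The *statistical attractor* $A_{\rm stat}(f)$ is the smallest closed set each of whose neighbourhoods is visited with asymptotic frequency one by $m$-a.e. orbit.
- The *physical attractor* $A_{\rm phys}(f)$ is the smallest closed set supporting all limit points of $\frac1n\sum_{i<n}f^i_*m$.

Write $\Omega$ for the non-wandering set and $\operatorname{CR}$ for the chain recurrent set. One always has
$$A_{\rm phys}\subset A_{\rm stat}\subset\Lambda\subset\Omega\subset \operatorname{CR},\qquad \overline{\operatorname{Per}}\subset\Omega. \tag{1}$$
Ilyashenko's problem, recalled in [FHKO], asks whether the attractors coincide generically.

### Previous results

Building on Mizera [Miz], the authors of [FHKO] proved the following for generic $f\in C([0,1])$ and Lebesgue measure. The three attractors equal $\Omega(f)$. This set is a Cantor set of Hausdorff dimension zero, robust but not Lyapunov stable, and $f$ has no physical measure.

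For generic continuous maps of manifolds:

- Birkhoff averages converge almost everywhere and there are no physical measures (Abdenur–Andersson [AA]; see [CT] for manifolds with boundary).
- The pseudo-physical measures are exactly the limits of periodic measures (Catsigeras–Troubetzkoy [CT]).
- The chain recurrent set is zero-dimensional [AHK, KOU].

These results use perturbations with unbounded Lipschitz constants. In more regular classes of *invertible* maps, there is a closing lemma for Hölder and Sobolev homeomorphisms [FHT], and $\overline{\operatorname{Per}}=\operatorname{CR}$ for $C^1$-generic diffeomorphisms [BC]. Neither identifies the attractors.

### The new result

For $1<L\le\infty$, let $\mathcal L_L$ be the closure of $\{f:\operatorname{Lip}f<L\}$ in $C(M,M)$, with the uniform topology. Thus $\mathcal L_\infty=C(M,M)$. If $M$ is an interval or a Euclidean ball and $L<\infty$, then $\mathcal L_L$ is the set of all $L$-Lipschitz self-maps.

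**Theorem 1.** *Let $1<L\le\infty$, and let $m$ be non-atomic with full support. A generic $f\in\mathcal L_L$ has the following properties.*

**(a)** *We have*
$$A_{\rm phys}(f)=A_{\rm stat}(f)=\Lambda(f)=\overline{\operatorname{Per}(f)}=\Omega(f)=\operatorname{CR}(f).$$
*This holds simultaneously for all reference measures of full support. Each of the six sets, as a function on $C(M,M)$, is Hausdorff continuous at $f$.*

**(b)** *The set $\Omega(f)$ is perfect, nowhere dense, $m$-null, and not Lyapunov stable.*

**(c)** *For $m$-a.e. $x$, the set $\omega(x)$ is an infinite odometer and the empirical measures of $x$ converge. Every invariant probability measure has an $m$-null basin. The averages $\frac1n\sum_{i<n}f^i_*m$ converge to a measure with support $\Omega(f)$.*

**(d)** *If $L<\infty$, then $h_{\rm top}(f)=d\log L$, and every nonempty relatively open subset of $\Omega(f)$ has Hausdorff dimension $d$. If $L=\infty$, then $\Omega(f)$ is a Cantor set of Hausdorff dimension zero.*

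**Corollary 2.** *For $0<\alpha<1$, properties (a)–(c) are generic, for the $C^\alpha$ topology, in the $C^\alpha$-closure of the Lipschitz self-maps of $M$.*

Theorems A and B of [FHKO] are contained in the case $M=[0,1]$, $L=\infty$, $m=$ Lebesgue measure. Much of the case $L=\infty$ on manifolds is in, or close to, the works cited above. The main novelty is the case of finite $L$, which to my knowledge is new even on the interval.

For finite $L$, part (b) shows that $\Omega(f)$ is a Cantor set when $d=1$. I do not know whether it is totally disconnected when $d\ge2$.

Corollary 2 is sharp, since (a) fails on an open set in the Lipschitz norm. Take $f(x)=x-\varepsilon\sin 2\pi x$ on $[0,1]$, with $\varepsilon>0$ small. Every map close to $f$ in that norm has a fixed point in $(2/5,3/5)$, and all other orbits eventually stay outside this interval. The fixed point lies in $\Omega\setminus\Lambda$.

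### Method

Section 3 approximates a Lipschitz map by a piecewise smooth, eventually expanding map whose orbits rarely meet the folds. Section 4 closes pseudo-orbits of such a map, pushing the smooth pieces slightly apart to keep the Lipschitz bound. Section 5 uses random flat spots to capture most of the measure.

Section 3 borrows the ideas of jiggling [Th], corrugation [Gr], and sets in general position along orbits [Li]. The entropy argument adapts Yano's insertion of horseshoes [Ya].

## 2. Local perturbations

Regard $M$ as a smooth domain in a closed Riemannian manifold $\hat M$, isometrically embedded in $\mathbb R^q$. Let $\pi$ be the nearest-point retraction of a tubular neighbourhood onto $\hat M$. Lipschitz constants of maps on $M$ refer to the length metric, so they are determined locally. The ratio of this metric to $|x-y|$ tends to $1$ uniformly as $|x-y|\to0$.

In Sections 2–5, fix $1<L<\infty$ and put
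$$\mathcal S=\mathcal S_L=\{f:M\to\operatorname{int}M:\ \operatorname{Lip}f<L\}.$$
This set is dense in $\mathcal L_L$: compose with the short-time flow of a vector field pointing inward along $\partial M$.

To *perturb* a map means to replace it by an arbitrarily uniformly close map in $\mathcal S$. Every result may also be applied with a smaller bound in place of $L$. We can therefore keep the Lipschitz constants of the perturbations of a given map uniformly below $L$.

**Lemma 3 (extension).** *Let $f\in\mathcal S$ and $\operatorname{Lip}f<\ell<L$. There are $C,\delta_0>0$ with the following property. Suppose $0<\delta\le\delta_0$, $Y\subset M$, and $\gamma:Y\to M$ satisfies $|\gamma-f|\le\delta$ and*
$$|\gamma(y)-\gamma(y')|\le\ell|y-y'|\quad\text{whenever } |y-y'|\le C\delta .$$
*Then $\gamma$ extends to $g\in\mathcal S$ such that $\|g-f\|_\infty\le C\delta$, and $g=f$ at all points at distance at least $C\delta$ from $Y$.*

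*Proof.* Choose $\ell_0<\ell$ and $r>0$ such that $|fx-fx'|\le\ell_0|x-x'|$ when $|x-x'|\le r$. Put $C_0=2/(\ell-\ell_0)$; we will take $C\ge C_0$. Extend $\gamma$ by $f$ to
$$Y^+=Y\cup\{x:\operatorname{dist}(x,Y)\ge C_0\delta\}.$$

For small $\delta$, this extension is $\ell$-Lipschitz on subsets of diameter at most $r$. Indeed, if $|x-x'|\ge C_0\delta$, then $\ell_0|x-x'|+2\delta\le\ell|x-x'|$. Otherwise both points lie in $Y$ or both lie outside $Y$.

Fix a smooth partition of unity $(\chi_i)$ subordinate to a finite open cover $(B_i)$ of $M$ of mesh at most $r$. By Kirszbraun's theorem, $\gamma|_{Y^+\cap B_i}$ has an $\ell$-Lipschitz extension $G_i:\mathbb R^q\to\mathbb R^q$. For small $\delta$, each point of $\operatorname{supp}\chi_i$ is within $C_0\delta$ of $Y^+\cap B_i$. Hence $|G_i-f|\le(1+2\ell C_0)\delta$ on $\operatorname{supp}\chi_i$.

The map $G=\sum\chi_iG_i$ equals $\gamma$ on $Y^+$. Almost everywhere,
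$$DG=\sum\chi_i\,DG_i+\sum(G_i-f)\,d\chi_i .$$
So $\operatorname{Lip}G\le\ell+O(\delta)$, and $g=\pi\circ G$ has the required properties. ∎

The Lipschitz hypothesis holds for small $\delta$ if $Y$ consists of finitely many pieces a fixed distance apart, and on each piece $\gamma$ is the restriction of a map with Lipschitz constant at most a fixed $\ell'<\ell$. Taking $Y=\emptyset$ and mollifying the $G_i$ also shows that smooth maps are dense in $\mathcal S$.

For $y\in\operatorname{int}M$, let $e_y$ be the exponential chart at $y$, with $T_yM$ identified isometrically with $\mathbb R^d$.

**Lemma 4 (insertion).** *Let $Y$ be a finite union of periodic orbits of $f\in\mathcal S$. Let $Q\subset\mathbb R^d$ be compact, and let $\phi:Q\to\mathbb R^d$ have Lipschitz constant less than $L$. For small $\rho>0$ there is $g\in\mathcal S$ such that*
$$g(e_y(\rho v))=e_{f(y)}(\rho\phi(v))\qquad(y\in Y,\ v\in Q).$$
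*Moreover, $\|g-f\|_\infty=O(\rho)$, and $g=f$ outside an $O(\rho)$-neighbourhood of $Y$.*

*Proof.* Apply Lemma 3 with $\delta=O(\rho)$. The distortion of the charts tends to $1$ as $\rho\to0$. ∎

We name two special cases.

*Flattening.* Take $Q$ to be the unit ball and $\phi=0$. Then $g=f$ on $Y$, and $g$ is locally constant near $Y$.

*Period multiplication.* Take $Q=\{\sum_{i<n}a_i\beta^i:a_i\in\{0,1\}\}$, and let $\phi$ add one to $\sum a_i2^i$ modulo $2^n$. This preserves the first index at which two words differ. Hence $\operatorname{Lip}\phi\le(1-2\beta)^{-1}<L$ for small $\beta>0$. Every $y\in Y$ is then $g$-periodic with period at least $2^n$, and $|g^iy-f^iy|=O(\rho)$ for all $i$.

## 3. Approximation by piecewise expanding maps

Let $u_1,\dots,u_k$ be smooth functions on $\hat M$, each having $0$ as a regular value. They define *cells* and a *singular set*:
$$P_s=\{x\in M:s_ju_j(x)\ge0\ \text{for all } j\}\quad(s\in\{\pm1\}^k),\qquad \Sigma=M\cap\bigcup_j\{u_j=0\}.$$

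A map $f:M\to\operatorname{int}M$, together with such functions, is *folded* if on each nonempty cell it equals a smooth local diffeomorphism $f_s$, defined near $P_s$ in $\hat M$, with $\|Df_s\|<L$ on $P_s$. We call the $f_s$ *branches*. A folded map is finite-to-one and belongs to $\mathcal S$.

We may always add functions $u_j$, letting the new cells inherit their branches. In particular, we can make the cells arbitrarily small and arrange that $\partial M\subset\Sigma$.

A folded map is *transverse* if every forward orbit visits $\Sigma$ at most $d$ times. It is *good* if it is transverse and there are a continuous $\theta:M\to(0,\infty)$ and $n\ge1$ such that
$$\|Df_s(x)^{-1}\|\le\theta(x)\quad(x\in P_s),\qquad \prod_{i<n}\theta(f^ix)<1\quad(x\in M). \tag{2}$$

**Lemma 5.** *Folded maps are dense in $\mathcal S$.*

*Proof.* Let $f\in\mathcal S$ be smooth, and extend it smoothly to a neighbourhood of $M$. Fix $\eta>0$ with $\operatorname{Lip}f+2\sqrt q\,\eta<L$.

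The hyperplanes $x_i\in r\mathbb Z$ and $x_i-x_j\in r\mathbb Z$ define the standard triangulation of $\mathbb R^q$. By Sard's theorem, we may translate it so that all these hyperplanes are transverse to $\hat M$. Those meeting a large ball around $\hat M$ give our functions $u_j$. Each cell then lies in one simplex.

Assign to the vertices $p$ independent random vectors $b_p$, uniform in the ball of radius $\eta$ in $\mathbb R^q$. Let $\phi$ be the piecewise affine map with $\phi(p)=rb_p$, and let $B_\Delta$ be its linear part on a $q$-simplex $\Delta$. Up to order, the columns of $B_\Delta$ are the successive differences of $q+1$ of the vectors $b_p$. Thus $\|B_\Delta\|\le2\sqrt q\,\eta$, and $B_\Delta$ has one of finitely many absolutely continuous laws, which do not depend on $r$.

For $x\in M$ and a $q\times q$ matrix $B$, put
$$J(x,B)=\bigl|\det\bigl(Df(x)+D\pi(f(x))\,B|_{T_xM}\bigr)\bigr|.$$
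This function is continuous. For each $x$ it is the modulus of a nonzero polynomial in $B$. By compactness, $\sup_{x,\Delta}\mathbb P(J(x,B_\Delta)\le c)\to0$ as $c\to0$.

Choose $x_\Delta\in\Delta\cap M$ for each simplex meeting $M$, and consider the events $\{J(x_\Delta,B_\Delta)\le c\}$. Each is independent of the family of events whose simplices share no vertex with $\Delta$. This excludes at most $D$ events, where $D$ depends only on $q$. The Lovász local lemma [AS] says that all the events can be avoided if each has probability at most $1/(e(D+1))$. This holds for some $c>0$ independent of $r$.

For such a choice, the branches of $\pi\circ(f+\phi)$ have Jacobian at least $c-O(r)$. Their derivatives have norm at most $\operatorname{Lip}f+2\sqrt q\,\eta+O(r)$. For small $r$ this map is folded and $O(r)$-close to $f$. ∎

**Lemma 6.** *If $f$ is folded, there are arbitrarily $C^\infty$-small maps $v:\hat M\to\mathbb R^q$ such that $f_v=\pi\circ(f+v)$ is folded, with the same cells, and transverse.*

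*Proof.* For $v$ in a small open neighbourhood $\mathcal V$ of $0$, the map $f_v$ is folded with branches $\pi\circ(f_s+v)$. Let $\mathcal V_n\subset\mathcal V$ consist of those $v$ for which every orbit segment of length $n$ visits $\Sigma$ at most $d$ times. It is open by compactness. By Baire's theorem, it suffices to prove that it is dense.

Fix $v_0\in\mathcal V$. Let $v-v_0$ range over a small ball $\mathcal P$ in the space of polynomial maps of degree at most $n$. For $k\le n$ and fixed branches, consider tuples of distinct points $x_0,\dots,x_{k-1}$ satisfying
$$x_{i+1}=\pi(f_{s_i}(x_i)+v(x_i)).$$
We consider two types of configuration.

1. The equations hold for $i<k-1$, and $d+1$ specified points lie on specified hypersurfaces $\{u_j=0\}$.
2. The equations hold for $i\in\mathbb Z/k$, and $x_0$ lies on a specified hypersurface.

The hypersurface conditions alone define manifolds of tuples of dimensions $kd-d-1$ and $kd-1$. The orbit equations impose $(k-1)d$ and $kd$ further conditions. These are independent, because $\pi$ is a submersion and polynomials take arbitrary values at the distinct points $x_i$.

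In both cases the solutions $(v,x_0,\dots,x_{k-1})$ form a manifold of dimension $\dim\mathcal P-1$. So for almost every $v$, none of these finitely many kinds of configuration occurs.

For such $v$, periodic orbits of period at most $n$ miss $\Sigma$. In any orbit segment of length $n$, the points up to the last visit to $\Sigma$ are therefore distinct. Hence there are at most $d$ visits. ∎

**Proposition 7.** *Good maps are dense in $\mathcal S$.*

*Proof.* Start with a folded map $f$. Choose $1<\lambda<\ell<L$ and $0<c<1$ so that all singular values of all branches, on their cells, lie in $(c,\ell)$.

*Charts.* For $p\in P_s$, choose coordinates whose coordinate vectors at $p$ are orthonormal and have orthogonal images under $Df_s(p)$. Let $\sigma_i$ be the lengths of these images, and put $b_i=\ell/\sigma_i>1$.

Consider diagonal matrices $D$ with $D_{ii}\in\{1,b_i,-b_i\}$. Call $D$ *full* if no diagonal entry is $1$. The singular values of $Df_s(p)D$ lie in $(c,\ell]$, and they all equal $\ell$ if $D$ is full. By continuity, there are a chart neighbourhood $O$ of $p$ and $\eta>0$ such that:

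(∗) If $x,x'\in O$ and the matrix of $E:T_x\hat M\to T_{x'}\hat M$ is within $\eta$ of some such $D$, then the singular values of $Df_s(x')E$ lie in $(c,L)$. They lie in $(\lambda,L)$ if $D$ is full. The same holds for all maps sufficiently $C^1$-close to $f_s$.

Cover each cell by finitely many such charts. Refine the cells so that each lies in a chart belonging to its branch, and so that $\partial M\subset\Sigma$. Then apply Lemma 6. We may thus assume that $f$ is transverse and that every cell has a chart satisfying (∗).

*Corrugation.* The sets $V_s=P_s\setminus\Sigma$ are open and disjoint. Choose smooth functions $\psi_s\ge0$ that are positive exactly on $V_s$. Scale them so that, in the chart of $P_s$,
$$\sqrt d\,\sup|\nabla\psi_s|<\min\{1,\eta,b_1-1,\dots,b_d-1\}.$$
For $\tau>0$, let $z_i:\mathbb R\to[0,\tau]$ be a periodic sawtooth function with slopes $b_i-1$ and $-b_i-1$. Define $h_\tau$ on $P_s$, in coordinates, by
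$$h_\tau(x)_i=x_i+\min\{z_i(x_i),\psi_s(x)\}.$$
This map fixes $P_s\cap\Sigma$. It maps $V_s$ into itself, since $\sqrt d\,\psi_s(x)<\operatorname{dist}(x,\mathbb R^d\setminus V_s)$ on $V_s$. We obtain continuous maps $h_\tau:M\to M$ that tend uniformly to the identity as $\tau\to0$.

On $P_s$, the formula for $h_\tau$ is determined by the signs of finitely many functions. They have the form $x_i-a$, with $a$ a break point of $z_i$, or $\alpha(x_i)-\psi_s(x)$, with $\alpha$ an affine piece of $z_i$. Their differentials do not vanish.

Each such function agrees near $P_s$ with a function on $\hat M$ having $0$ as a regular value. To see this, take any smooth extension $u$, and a smooth $\beta\ge0$ vanishing exactly on a small compact neighbourhood of $P_s$. Then use $u-t\beta$, where $t$ is a regular value of $u/\beta$ on $\{\beta>0\}$.

Add all these functions to the $u_j$. On each new cell, $h_\tau$ has a smooth branch whose derivative is within $\eta$ of one of the matrices $D$. This matrix is full at points where $\psi:=\sum_s\psi_s>\tau$. By (∗), $f\circ h_\tau$ is folded. The singular values of its branches exceed $c$ everywhere, and exceed $\lambda$ on every cell meeting $\{\psi>\tau\}$.

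*Expansion.* Fix $n>d$ with $c^d\lambda^{n-d}>1$. The compact sets $E_\tau=\{x\in M:\psi(x)\le2\tau\}$ decrease to $\Sigma$. By compactness and transversality of $f$, for small $\tau$ every orbit segment of $f\circ h_\tau$ of length $n$ visits $E_\tau$ at most $d$ times.

Fix such a $\tau$, and make $f\circ h_\tau$ transverse by Lemma 6. A sufficiently small change preserves the bound on visits and the bounds on singular values. Now (2) holds for any continuous $\theta:M\to[1/\lambda,1/c]$ that equals $1/c$ on $\{\psi\le\tau\}$ and $1/\lambda$ outside $E_\tau$. ∎

## 4. Closing pseudo-orbits

**Proposition 8.** *Let $f$ be good, let $M_0\subset\operatorname{int}M$ be compact, and let $\varepsilon>0$. There is $\delta>0$ with the following property. Suppose $I$ is a finite set, $\sigma:I\to I$ is a map, and the points $x_i\in M_0$ satisfy $|f(x_i)-x_{\sigma i}|\le\delta$. Then there are $g\in\mathcal S$ and $y_i\in M$ with*
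$$\|g-f\|_\infty<\varepsilon,\qquad |y_i-x_i|<\varepsilon,\qquad g(y_i)=y_{\sigma i}.$$

*Proof.* **Step 1: constants.** Choose $\ell_0<\ell<L$ with $\ell_0>\max_s\max_{P_s}\|Df_s\|$. Choose $\kappa>0$ with
$$\ell_0(1+3\kappa)\le\ell(1-3\kappa).$$
Multiply the $u_j$ successively by positive constants so that
$$|\nabla u_j|\ge1+\sum_{i<j}\max|\nabla u_i|\quad\text{on }\{u_j=0\}. \tag{3}$$
Put $X_s=\sum_js_j\nabla u_j$ and $A=\kappa^{-1}\max_s\max|X_s|$. We will move the cell $P_s$ in the direction $X_s$, which is a subgradient of $\sum_j|u_j|$. The approximate monotonicity of this subgradient will separate different cells.

**Step 2: a weight.** By (2), there is $n$ with $(1+A)^d\prod_{i<n}\theta(f^ix)<1$ for all $x$. Choose a smooth $\chi:\hat M\to[0,1]$ equal to $1$ near $\Sigma$. By transversality, we can choose its support so that every orbit segment of length $n$ visits it at most $d$ times.

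The function $\varphi=\log\theta+\log(1+A\chi\circ f)$ then has Birkhoff sum $S_n\varphi<0$. Define $w$ by $\log w=\frac1n\sum_{j=0}^{n-1}S_j\varphi$. Then
$$\varphi+\log w\circ f-\log w=\tfrac1nS_n\varphi<0,$$
that is,
$$\theta(x)\,\bigl(1+A\chi(fx)\bigr)\,w(fx)<w(x)\qquad(x\in M). \tag{4}$$
By approximation, we may take $w$ smooth and positive on $\hat M$.

**Step 3: the new orbit.** Let $t>0$ be small, put $\delta=t^2$, and define
$$T_s(z)=\pi\bigl(z+t\kappa^{-1}\chi(z)w(z)X_s(z)\bigr).$$
All error terms below are uniform in $I$ and in the points $x_i$.

Choose $s_i$ with $x_i\in P_{s_i}$. Let $B_i\subset M$ be the closed geodesic ball of radius $tw(x_i)$ about $x_i$. For $z\in B_{\sigma i}$,
$$|T_{s_{\sigma i}}(z)-f(x_i)|\le t\bigl(1+A\chi(fx_i)\bigr)w(fx_i)+O(t^2).$$
The local inverse of $f_{s_i}$ that sends $f(x_i)$ to $x_i$ is defined on a ball of uniform radius and has uniformly bounded second derivative. By (2) and the strict inequality (4), for small $t$ it sends $T_{s_{\sigma i}}(B_{\sigma i})$ into $B_i$.

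Brouwer's theorem on $\prod_iB_i$ now gives points $z_i\in B_i$ with $f_{s_i}(z_i)=T_{s_{\sigma i}}(z_{\sigma i})$. Put $y_i=T_{s_i}(z_i)$. Then
$$y_{\sigma i}=f_{s_i}(z_i),\qquad |y_i-x_i|=O(t),\qquad |y_{\sigma i}-f(y_i)|=O(t).$$

**Step 4: the Lipschitz estimate.** We claim that, for any fixed $C'$ and all small $t$,
$$|y_i-y_{i'}|\le C't\quad\Longrightarrow\quad|y_{\sigma i}-y_{\sigma i'}|\le\ell|y_i-y_{i'}|. \tag{5}$$
This shows that $y_i\mapsto y_{\sigma i}$ is well defined, and Lemma 3 then completes the proof.

Write $x,z,y,s$ for the data with index $i$, and use primes for the index $i'$. The hypothesis of (5) gives $|x-x'|=O(t)$.

Suppose first that $s=s'$. Since $T_s$ is $O(t)$-close to the identity in $C^1$, we have $|y-y'|\ge(1-O(t))|z-z'|$. Also $|f_sz-f_sz'|\le\ell_0|z-z'|$. This gives (5).

Suppose now that $s\ne s'$. Put
$$U=\sum_j(s_j-s_j')u_j,\qquad v=\nabla U(x)=X_s(x)-X_{s'}(x),\qquad r=tw(x).$$
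Let $j$ be the largest index with $s_j\ne s_j'$. A shortest path in $M$ from $x$ to $x'$ contains a zero of $u_j$. Hence $\chi(x)=1$ for small $t$, and (3) gives $|v|\ge2-O(t)$. Moreover $U(x)\ge0\ge U(x')$, so $\langle v,x-x'\rangle\ge-O(t^2)$.

It follows that $R=|x-x'+(r/\kappa)v|$ satisfies
$$R^2\ge|x-x'|^2+(r/\kappa)^2|v|^2-O(t^3)\ge|x-x'|^2+(r/\kappa)^2.$$
Thus $|x-x'|\le R$ and $r\le\kappa R$. Next,
$$y-y'=z-z'+(r/\kappa)v+O(t^2),\qquad |z-x|+|z'-x'|\le2r+O(t^2).$$
Therefore $|y-y'|\ge R-3r\ge(1-3\kappa)R$. On the other hand, comparing with $f(x)$ and $f(x')$ gives
$$|f_sz-f_{s'}z'|\le\ell_0(|x-x'|+3r)\le\ell_0(1+3\kappa)R.$$
The choice of $\kappa$ gives (5). ∎

**Corollary 9.**

(i) *If $f$ is good and $x\in\operatorname{CR}(f)$, then $f$ can be perturbed to have a periodic point arbitrarily close to $x$.*

(ii) *If $f\in\mathcal S$ and $x\in\operatorname{int}M$, then $f$ can be perturbed so that a point arbitrarily close to $x$ has a finite orbit.*

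*Proof.* For (i), apply Proposition 8 to a periodic $\delta$-chain through $x$, with $M_0$ a compact neighbourhood of $f(M)$.

For (ii), first make $f$ good by Proposition 7. Choose $a<b$ with $|f^ax-f^bx|\le\delta$. Apply Proposition 8 with $M_0=\{x\}\cup f(M)$ and $x_i=f^ix$ for $0\le i<b$. Here $\sigma i=i+1$, except that $\sigma(b-1)=a$. ∎

## 5. Capturing almost every orbit

In this section $m$ is non-atomic.

A *flat system* for $f$ is a finite family of disjoint nonempty open sets $W_j\subset M$, on each of which $f$ has a constant value $c_j$. Write $W=\bigcup W_j$. The system *captures* a set $K$ if every point of $K$ has an iterate in $W$. The zeroth iterate is allowed.

**Lemma 10.** *Given $\varepsilon>0$, every $f\in\mathcal S$ can be perturbed to have a flat system that captures a compact set of measure greater than $1-\varepsilon$.*

*Proof.* We may assume that $f$ is good. By (2), each periodic point is a repelling, hence isolated, fixed point of some composition of branches. Since $f$ is finite-to-one, only countably many points have finite orbits. So $m$-a.e. orbit is infinite.

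By Lemma 3, there is $R>1$ with the following property. For all small $r$ and all $z\in M$, some $f_z\in\mathcal S$ is constant on $B(z,r)$, equals $f$ outside $B(z,Rr)$, and satisfies $\|f_z-f\|_\infty\le Rr$.

Take a maximal $r$-separated subset of $M$, and mark its points independently with probability $1/2$. Call a point *selected* if it is marked and no other marked point lies within $3Rr$ of it. Each point is selected with probability at least some $p>0$ independent of $r$.

Let $g=f_z$ on $B(z,Rr)$ for each selected $z$, and let $g=f$ elsewhere. Then $g\in\mathcal S$, and the balls $B(z,r)$ with selected centres form a flat system, with union $W$. For each fixed $x$, we have $\mathbb P(x\in W)\ge p$. Both this event and the value $g(x)$ depend only on the marks within $4Rr$ of $x$.

Fix $n$ with $(1-p)^n<\varepsilon$. For $i<n$ we have $|g^ix-f^ix|\le C_nr$, whatever the marks. Suppose the $f$-orbit of $x$ is infinite. Then for small $r$ the balls
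$$B_i=B\bigl(f^ix,(C_n+5R)r\bigr),\qquad 0\le i<n,$$
are disjoint. The marks in $B_0,\dots,B_{i-1}$ determine $g^ix$ and all earlier visits to $W$. Given these marks, the event $g^ix\in W$ depends only on the marks in $B_i$, so it has conditional probability at least $p$.

Thus the first $n$ points of the $g$-orbit of $x$ miss $W$ with probability at most $(1-p)^n$. By Fubini's theorem and Fatou's lemma, for small $r$ the expected measure of the uncaptured set is less than $\varepsilon$. Choose a marking for which this measure is less than $\varepsilon$, and use inner regularity. ∎

Next we make the orbits of the values $c_j$ finite. The perturbation in Corollary 9 may destroy the flat spots, so we must restore them.

**Lemma 11.** *Suppose a flat system for $f\in\mathcal S$ captures a compact set $K$. Then $f$ can be perturbed so that, for some $N$, the set $f^N(K)$ lies in a finite union of periodic orbits.*

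*Proof.* Call an index $j$ *settled* if the orbit of $c_j$ meets $W$. If all indices are settled, then all the $c_j$ have finite orbits. By compactness, the points of $K$ enter $W$ in bounded time, and we are done.

Otherwise, say that the index $1$ is unsettled. By induction, it suffices to find a perturbation with a flat system that captures $K$ and has fewer unsettled indices.

Choose nonempty open sets $W_j'\Subset W_j''\Subset W_j$, with unions $W'$ and $W''$. By compactness, we can take the $W'_j$ so large that every $h$ close to $f$ satisfies:

(†) Every point of $K$ has an $h$-iterate in $W'$. Every point of a settled $W_j$ has a positive $h$-iterate in $W'$.

Fix $\ell'$ with $\max\{1,\operatorname{Lip}f\}<\ell'<L$, and let $\delta>0$ be small. By Corollary 9(ii), there is $g\in\mathcal S_{\ell'}$ with $\|g-f\|_\infty\le\delta$ that has a finite orbit $y_0,y_1,\dots$ with $|y_0-c_1|\le\delta$.

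*Case 1: this orbit meets $W''$ or a settled $W_i$.* Let $n$ be the first time it does so. Let $k<n$ be the last earlier time with $y_k\in W$, say $y_k\in W_j$. If there is no such time, put $k=-1$ and $j=1$. In either case $j$ is unsettled and $|y_{k+1}-c_j|\le\delta$.

Lemma 3 gives $h\in\mathcal S$, which is $O(\delta)$-close to $f$, with
$$h=y_{k+1}\ \text{on }W_j'',\qquad h=c_i\ \text{on }W_i''\ (i\ne j),\qquad h=g\ \text{on }M\setminus W.$$
The $h$-orbit of $y_{k+1}$ reaches $y_n$, and so it meets $W''$ by (†). Thus $j$ is settled for the flat system $(W_i'')$. By (†), this system captures $K$, and the previously settled indices remain settled.

*Case 2: the orbit meets neither.* Lemma 3 gives $h\in\mathcal S$, which is $O(\delta)$-close to $f$, with
$$h=y_0\ \text{on }W_1',\qquad h=c_i\ \text{on }W_i'\ (i\ne1),\qquad h=g\ \text{on }M\setminus W''.$$
The finite orbit of $y_0$ is unchanged and avoids $\overline{W'}$. Flatten $h$ along the periodic part of this orbit, in a neighbourhood that misses $\overline{W'}$ and the rest of the orbit.

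The sets $W_i'$ and the new flat balls form a flat system. The index $1$ and all the new indices are settled. Again (†) shows that $K$ is captured and that settled indices remain settled. ∎

A *trap* of period $p$ is a family of disjoint closed topological $d$-balls $D_i\subset M$, indexed by $i\in\mathbb Z/p$, with $f(D_i)\subset\operatorname{int}D_{i+1}$. Its *mesh* is the largest diameter of a member. Its *basin* is the open set of points having an iterate in $\bigcup D_i$.

Disjoint traps have disjoint basins. A trap persists under uniformly small changes of the map. The measure of its basin is lower semicontinuous in the map, by Fatou's lemma.

Let $\mathcal O_k\subset C(M,M)$ be the set of maps having a nonempty finite family of disjoint traps such that:

- every trap has period at least $k$ and mesh less than $1/k$;
- the union of the traps has measure less than $1/k$;
- after any one trap is discarded, the remaining basins have total measure greater than $1-1/k$.

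This set is open and does not depend on $L$.

**Proposition 12.** *The set $\mathcal O_k\cap\mathcal S$ is dense in $\mathcal S$.*

*Proof.* Put $\varepsilon=1/(2k)$. By Lemmas 10 and 11, we may assume that $f^N(K)\subset Y$, where $K$ is compact, $m(K)>1-\varepsilon$, and $Y$ is a finite union of periodic orbits.

Each point of $K$ has a finite orbit. So we can shrink $K$, keeping it compact and of measure greater than $1-\varepsilon$, so that for some $R>0$,
$$\text{the orbits of points of }K\text{ avoid }\{x:0<\operatorname{dist}(x,Y)<R\}. \tag{6}$$
Period multiplication near $Y$ does not change these orbits before they reach $Y$. Apply it, enlarge $Y$ to the new periodic orbits, and shrink $K$ and $R$ again. We may now assume that (6) holds and that all periods in $Y$ are at least $k$.

Apply Lemma 4 with $Q=[-1,1]^d$ and $\phi=\mathrm{id}$. For small $\rho$ this leaves the orbits of points of $K$ unchanged, and now
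$$f(e_y(\rho v))=e_{f(y)}(\rho v)\qquad(y\in Y,\ v\in Q).$$
Take $\rho$ so small that the sets $e_y(\rho Q)$ are disjoint and have diameter less than $\min\{\varepsilon,R/4\}$. We also require that their union $Z$ has measure less than $\varepsilon$, and that the charts are nearly isometric on them.

By Lemmas 5 and 3, we can perturb $f$ to a map $h$ that equals $f$ on $Z$ and equals a folded map on $F=\{x:\operatorname{dist}(x,Y)\ge R/2\}$. If $h$ is close enough to $f$, then (6) gives $h^i(K)\subset Z\cup F$ for $i\le N$, and $h^N(K)\subset\operatorname{int}Z$.

The map $h$ is finite-to-one on $Z\cup F$, so $h^N_*(m|_K)$ is non-atomic. Push this measure to $Q$ by $e_y(\rho v)\mapsto v$. We obtain a non-atomic measure $\nu$ on $\operatorname{int}Q$ of mass greater than $1-\varepsilon$.

Using a fine grid with $\nu$-null walls, choose finitely many disjoint closed cubes $Q_j\subset Q$, each of measure less than $\varepsilon$, whose interiors have total measure greater than $1-\varepsilon$. Let $q_j$ be their centres. For small $t>0$, Lemma 3 gives $g_t\in\mathcal S$, with $g_t\to h$ as $t\to0$, such that
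$$g_t(e_y(\rho v))=e_{f(y)}\bigl(\rho((1-t)v+tq_j)\bigr)\qquad(y\in Y,\ v\in Q_j).$$

For each $j$ and each periodic orbit $O\subset Y$, the sets $e_y(\rho Q_j)$ with $y\in O$ form a trap for $g_t$. These traps are disjoint. Let $K_{j,O}$ be the set of points of $K$ that $h^N$ sends into the interior of this trap. Each $K_{j,O}$ has measure less than $\varepsilon$, and their total measure exceeds $1-\varepsilon$.

Every point of $K_{j,O}$ lies in the corresponding basin for all small $t$. By Fatou's lemma, $g_t\in\mathcal O_k$ for small $t$. ∎

## 6. Proof of the main results

We use the standard fact that $f\mapsto\operatorname{CR}(f)$ is upper semicontinuous [Ak, Theorem 7.23].

Enumerate as $(C_n,U_n)$ the pairs $(\overline B(x,r),B(x,2r))$, where $x$ lies in a countable dense subset of $M$ and $r>0$ is rational. Let $\mathcal U_n\subset C(M,M)$ be the set of maps $f$ such that either $\operatorname{CR}(f)\cap C_n=\emptyset$, or $f$ has a trap with at least two members inside $U_n$. This set is open.

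Its intersection with $\mathcal S_L$ is dense in $\mathcal S_L$ for every finite $L>1$. Indeed, start with a good map $f$. If $\operatorname{CR}(f)$ meets $C_n$, Corollary 9(i) creates a periodic point in $U_n$. Period multiplication gives a periodic orbit with at least two points in $U_n$. Flattening along that orbit gives the trap.

Hence the set
$$\mathcal R=\bigcap_n\mathcal U_n\cap\bigcap_k\mathcal O_k$$
meets every $\mathcal L_L$ in a residual subset. This includes $L=\infty$, since $\bigcup_{L<\infty}\mathcal S_L$ is dense in $C(M,M)$. We show that every $f\in\mathcal R$ satisfies (a)–(c).

### Proof of (a)

Let $U$ be an open set meeting $\operatorname{CR}(f)$. It contains a member $D_0$ of a trap, of period $p$ say. The trap persists for all $g$ near $f$ in $C(M,M)$.

By Brouwer's theorem, $D_0$ contains a periodic point of $g$. For any reference measure $m'$ of full support, every limit point of $\frac1n\sum_{i<n}g^i_*m'$ gives the closed set $D_0$ mass at least $m'(D_0)/p>0$. Thus $U$ meets both $\operatorname{Per}(g)$ and $A_{\rm phys}(g)$.

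Taking $g=f$ and using (1) proves the equalities. Allowing $g$ to vary proves that all six sets are lower semicontinuous at $f$. They are upper semicontinuous at $f$ because they lie in $\operatorname{CR}(g)$.

### Proof of (b)

Every open set meeting $\Omega(f)$ contains two members of a trap, hence two periodic points. So $\Omega(f)$ is perfect.

Let $T$ be the union of the members of a trap. The periodic points in its basin lie in the compact set $f(T)$. The basin is open, so (a) gives
$$\Omega(f)\cap\operatorname{basin}(T)\subset f(T)\subset\operatorname{int}T. \tag{7}$$
Since $f\in\mathcal O_k$, this gives $m(\Omega(f))\le2/k$ for every $k$. Thus $\Omega(f)$ is null, and therefore nowhere dense.

By (7), a member of a trap meets $\Omega(f)$ in a nonempty relatively clopen set. Such sets can be arbitrarily small, so $\Omega(f)$ is disconnected.

Suppose that $\Omega(f)$ were Lyapunov stable. Every orbit approaches it, so by compactness each of its neighbourhoods would contain $f^n(M)$ for large $n$. Since periodic points lie in every $f^n(M)$, we would get $\Omega(f)=\bigcap_nf^n(M)$. This set is connected, which is a contradiction.

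### Proof of (c)

The union of the basins given by $\mathcal O_k$ has measure greater than $1-1/k$. So almost every $x$ lies in such a basin for infinitely many $k$. Fix such an $x$.

The corresponding traps give cyclically permuted clopen partitions of $\omega(x)$. Their meshes tend to zero and their periods tend to infinity. Along a subsequence, each partition refines the previous one. Hence $f|_{\omega(x)}$ is an inverse limit of cycles of unbounded length, that is, an infinite odometer.

Let $\varphi$ be a continuous function. The upper and lower limits of its Birkhoff averages at $x$ differ by at most its largest oscillation on a member of any one of these traps. So the empirical measures of $x$ converge. By dominated convergence, $\frac1n\sum_{i<n}f^i_*m$ converges too. The support of the limit is $A_{\rm phys}(f)=\Omega(f)$.

If the basin of an invariant measure $\mu$ meets the basin of a trap, then $\mu$ is supported on that trap. So the basin of $\mu$ meets at most one of the basins given by $\mathcal O_k$. Its measure is therefore less than $1/k$ for every $k$.

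### Proof of (d) for finite $L$

We use three known facts.

1. If $F$ is a self-map of a compact metric space $X$ with Lipschitz constant at most $K$, where $K>1$, then $h_{\rm top}(F)\le\dim_H(X)\log K$ [DZG, Mis].
2. A piecewise affine interval map with slopes $\pm\ell$, where $\ell>1$, has entropy $\log\ell$ [ALM, Chapter 4].
3. If an interval map $\tau$ has positive entropy, there are $k_j\to\infty$ and $b_j$ with $k_j^{-1}\log b_j\to h_{\rm top}(\tau)$ such that $\tau^{k_j}$ has a $b_j$-horseshoe. This means $b_j$ nondegenerate closed intervals with disjoint interiors, each of whose images covers them all. This is Misiurewicz's theorem [ALM, Chapter 4].

Fix a rational $a$ with $0<a<d\log L$. Let $\mathcal H_{n,a}$ be the union of $\{f:\operatorname{CR}(f)\cap C_n=\emptyset\}$ and the interior of the set of maps $h$ with the following property: for some $k\ge1$ there is a compact $H\subset U_n$ with
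$$h^k(H)\subset H,\qquad h_{\rm top}(h^k|_H)>ka.$$
We show that this open set meets $\mathcal S_L$ in a dense subset. By Proposition 7 and Corollary 9(i), it suffices to treat a map $f$ with a periodic point $y\in U_n$, of period $p$ say.

Choose $\ell<L$ with $d\log\ell>a$, and let $\tau(x)=\operatorname{dist}(\ell x,2\mathbb Z)$ on $[0,1]$. Apply facts 2 and 3 to $\tau^p$. From a large horseshoe, discard the two extreme intervals and every second one of the rest, and shrink those that remain. We obtain a multiple $k$ of $p$ and disjoint closed intervals $J_1,\dots,J_b$ such that:

- $d\log b>ka$;
- $\tau^k$ sends the two endpoints of each $J_i$ strictly to opposite sides of the convex hull of $J_1\cup\dots\cup J_b$.

The product map $\phi=\tau\times\dots\times\tau$ on $[0,1]^d$ is $\ell$-Lipschitz. Insert it along the orbit of $y$ by Lemma 4, with $e_y(\rho[0,1]^d)\subset U_n$. Let $h$ be any continuous map close enough to the resulting map. In the rescaled chart at $y$, the iterate $h^k$ is a map $F$ uniformly close to $\phi^k$.

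Consider the $b^d$ boxes $J_{i_1}\times\dots\times J_{i_d}$. Given a cyclic sequence $(R_i)$ of boxes, apply the Poincaré–Miranda theorem to
$$(v_i)_i\longmapsto(F(v_i)-v_{i+1})_i\qquad\text{on }\prod_iR_i.$$
Each coordinate has opposite signs on the two corresponding faces, so the map has a zero. Thus every periodic itinerary is realized. The compact set of points whose $F$-orbits stay in the boxes therefore factors onto the full shift on $b^d$ symbols. This proves density.

Now let $f\in\mathcal L_L\cap\mathcal R$ belong to every $\mathcal H_{n,a}$, and let $U$ be an open set meeting $\Omega(f)$. For each $a$ we obtain $k$ and $H\subset U$ as above. The non-wandering set of $f^k|_H$ carries all the entropy of $f^k|_H$, and it lies in $\Omega(f)\cap U$. By fact 1,
$$\dim_H(\Omega(f)\cap U)\ge a/\log L.$$
Also $h_{\rm top}(f)\ge a$. Letting $a\to d\log L$ gives both lower bounds. The upper bound $h_{\rm top}(f)\le d\log L$ is fact 1 with $X=M$.

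### Proof of (d) for $L=\infty$

This is a standard argument, included for completeness; compare [KOU]. Given $f$, take a fine smooth triangulation of $M$ with skeleta $M^{(j)}$. A simplicial approximation $f_0$ of $f$, defined on a subdivision, is close to $f$ and maps each $M^{(j)}$ into itself.

For $0<\eta<1$, define $h$ by induction on skeleta. It fixes the vertices. On a simplex $\Delta$ with barycentre $b$, put
$$h((1-s)b+sy)=(1-\bar s)b+\bar s\,h(y),\qquad y\in\partial\Delta,\quad \bar s=\min\{1,s/\eta\}.$$
The map $h$ preserves every simplex, so $g=f_0\circ h$ is close to $f$, uniformly in $\eta$.

Remove from $M^{(j)}$ the cores $\{s\le\eta\}$ of the $j$-simplices. What remains is a relatively open neighbourhood of $M^{(j-1)}$, which $g$ maps into $M^{(j-1)}$. Fine chains starting there stay close to $M^{(j-1)}$. So a chain recurrent point of $g|_{M^{(j)}}$ either lies in one of these cores or is chain recurrent for $g|_{M^{(j-1)}}$. By induction, $\operatorname{CR}(g)$ lies within $O(\eta)$ of the finite set of barycentres.

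For each $k$, consider the maps whose chain recurrent set has a finite open cover $(V_i)$ with $\sum(\operatorname{diam}V_i)^{1/k}<1/k$. They form an open set, and we have just shown that it is dense. So generically $\dim_H\operatorname{CR}(f)=0$. By (b), $\Omega(f)$ is then a Cantor set. This completes the proof of Theorem 1. ∎

### Proof of Corollary 2

For $u:M\to\mathbb R^q$, the Hölder seminorm satisfies
$$[u]_\alpha\le(2\|u\|_\infty)^{1-\alpha}(\operatorname{Lip}u)^\alpha .$$
So uniform convergence with bounded Lipschitz constants implies $C^\alpha$ convergence. Each $\mathcal U_n$ and each $\mathcal O_k$ therefore meets the $C^\alpha$-closure of the Lipschitz maps in an open dense subset. This space is complete, so $\mathcal R$ is residual in it. ∎
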